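\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\KP}{\mathcal{K}\Pi}
\newcommand{\refines}{\trianglelefteq}
\DeclareMathOperator{\conv}{ConvexHull}
\DeclareMathOperator{\ncone}{ncone}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\PA}{PermAsso}

\begin{document}
\title{The permuto-associahedron by sorting and cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

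\begin{abstract}
Kapranov's poset of bracketed ordered set partitions is the face poset of a polytope, the permuto-associahedron. Castillo and Liu realized it with explicit vertices as a deformation of a nested permutohedron. We give a short, self-contained proof of their theorem for their full range of parameters. To find the face on which a linear functional is maximal, one sorts its coordinates and cuts the list repeatedly at its widest gaps. The record of the cuts is the element of Kapranov's poset that indexes the face.
\end{abstract}

\maketitle

\section{Introduction}

A polytope \emph{realizes} a poset if its faces, ordered by inclusion, form a copy of that poset. Solving a realization problem involves two tasks: finding the coordinates, and proving that they produce the intended faces. This paper concerns the second task for the permuto-associahedron.

\subsection{Motivation: Realizations of Kapranov's poset}

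Ordered set partitions index the faces of the permutohedron, and plane trees index the faces of the associahedron. Kapranov \cite{kapranov} combined the two into a poset $\KP_d$ of plane trees whose leaves carry the blocks of an ordered partition. He proved that $\KP_d$ is the face poset of a CW-ball and asked for a polytope. Reiner and Ziegler \cite{RZ} found the first one, and Gaiffi \cite{gaiffi} found another as a special case of his permutonestohedra.

Castillo and Liu \cite{CL} gave a third realization $\PA(\alpha,\beta)$, which places a copy of Loday's associahedron \cite{loday} in each chamber of the braid arrangement. Their main theorem \cite[Theorem 6.4]{CL} says that $\PA(\alpha,\beta)$ has dimension $d$, has face poset $\KP_d$, and is a deformation of one of the nested permutohedra of \cite{def-cone}. They prove it by attaching a cone to each element of $\KP_d$, working out the faces of these cones, and showing that the cones make up the normal fan. We reprove the whole statement as Theorem \ref{thm:main}, using only elementary facts about polytopes.

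\subsection{Our approach}

We begin with an arbitrary linear functional $w$ and compute its maximizers, allowing ties. There are three steps.
\begin{enumerate}[leftmargin=*]
\item We describe Kapranov's order by containments of intervals. The same argument shows that elements can be compared by comparing the sets of binary trees below them.
\item We attach to $w$ an element $K(w)$ of $\KP_d$ by sorting its coordinates and cutting at the widest gaps. Every element other than $\hat0$ arises this way.
\item We bound $w$ on the points that define $\PA(\alpha,\beta)$. Equality holds exactly for the binary trees below $K(w)$.
\end{enumerate}
It follows at once that $K(w)$ indexes the face maximizing $w$. There is no fan to construct, and no need to realize the associahedron first.

Several ingredients come from earlier work. Lemma \ref{lem:sort} is a computation from the proof of \cite[Lemma 6.5]{CL}, with ties allowed. Lemma \ref{lem:pairs} is the vertex form of Postnikov's Minkowski decomposition of Loday's associahedron \cite{postnikov}; see also \cite[Corollary 4.16]{CL}. Cutting recursively at a largest entry gives Vuillemin's Cartesian tree \cite{vuillemin}, and with ties it gives Tonks' map from ordered partitions to plane trees \cite{tonks}. We prove what we need of each.

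\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation. Steps (1) and (2) occupy Section \ref{sec:trees}. Section \ref{sec:realization} contains step (3) and the proof of the theorem, and recovers the normal fan and the facet inequalities. Section \ref{sec:comparison} compares the argument with earlier ones.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge1$. We write $[a,b]=\{a,a+1,\dots,b\}$ and $[n]=[1,n]$. The standard basis vectors are $e_1,e_2,\dots$.

\subsection{Polytopes and fans}

For a polytope $P\subset\R^{d+1}$ and $w\in\R^{d+1}$, let $P^w$ be the face of $P$ on which $\langle w,\cdot\rangle$ is maximal. Every nonempty face has this form. If $P=\conv(X)$ with $X$ finite, then $P^w=\conv(X\cap P^w)$. The \emph{face poset} includes the empty face.

The \emph{normal cone} of a nonempty face $F$ is $\ncone(F,P)=\{w: F\subseteq P^w\}$. It is the closure of $\{w:P^w=F\}$. These cones form the \emph{normal fan} of $P$; see \cite{ziegler}. We call $P$ a \emph{deformation} of $Q$ if each normal cone of $P$ is a union of normal cones of $Q$. (In \cite{CL} the cones are taken modulo the all-one vector, which makes no difference here.)

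\subsection{Sorting}

A permutation $\pi\in\fS_n$ \emph{sorts} $y\in\R^n$ if $y_{\pi^{-1}(1)}\le\dots\le y_{\pi^{-1}(n)}$. The \emph{rearrangement inequality} states that, for $c_1<\dots<c_n$, the sum $\sum_i c_iy_{\pi^{-1}(i)}$ is maximal exactly when $\pi$ sorts $y$. Indeed, swapping two entries that are out of order increases the sum, and all sorting permutations give the same sum.

We call the elements of $[d+1]$ \emph{positions}. For $i\in[d]$, \emph{gap} $i$ lies between positions $i$ and $i+1$, so the gaps of an interval $[a,b]$ are $a,\dots,b-1$. Given $w\in\R^{d+1}$, we always write
\[
u_1\le\dots\le u_{d+1}
\]
for its sorted coordinates, and $g_i=u_{i+1}-u_i$ for the \emph{width} of gap $i$.

For $\alpha\in\R^{d+1}$, $\pi\in\fS_{d+1}$ and $x\in\R^d$, set $x_0=x_{d+1}=0$ and define
\begin{equation}\label{eq:point}
v^\alpha(\pi,x):=\sum_{i=1}^{d+1}(\alpha_i+x_{i-1}-x_i)\,e_{\pi^{-1}(i)}.
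\end{equation}
The coordinates of this point add up to $\sum_i\alpha_i$. We say $x$ is \emph{$\alpha$-admissible} if the coefficients $\alpha_i+x_{i-1}-x_i$ are strictly increasing in $i$.

\begin{lem}\label{lem:sort}
If $x$ is $\alpha$-admissible, then
$\langle w,v^\alpha(\pi,x)\rangle\le\langle\alpha,u\rangle+\langle x,g\rangle$,
with equality if and only if $\pi$ sorts $w$.
\end{lem}

\begin{proof}
The left side is $\sum_i(\alpha_i+x_{i-1}-x_i)w_{\pi^{-1}(i)}$. By summation by parts, the right side is $\sum_i(\alpha_i+x_{i-1}-x_i)u_i$. Now apply the rearrangement inequality.
\end{proof}

\subsection{Nested permutohedra}

Let $\alpha\in\R^{d+1}$ and $\beta\in\R^d$ be strictly increasing, and put $\beta_\tau=(\beta_{\tau(1)},\dots,\beta_{\tau(d)})$ for $\tau\in\fS_d$. Following \cite{def-cone,CL}, the pair $(\alpha,\beta)$ is \emph{appropriate} if every $\beta_\tau$ is $\alpha$-admissible. In that case
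\[
\Perm(\alpha,\beta):=\conv\{v^\alpha(\pi,\beta_\tau):\pi\in\fS_{d+1},\ \tau\in\fS_d\}
\]
is a \emph{usual nested permutohedron}, and its deformations are \emph{generalized nested permutohedra}. For any strictly increasing $\alpha$ and $\beta$, the pair $(M\alpha,\beta)$ is appropriate once $M$ is large.

\section{The Kapranov poset and partition labeled trees}\label{sec:trees}

\subsection{The Kapranov poset}

For ordered partitions $\cS,\cS'$ of $[d+1]$, we write $\cS\refines\cS'$ if $\cS'$ is obtained from $\cS$ by uniting groups of consecutive blocks. A permutation $\pi$ gives the ordered partition $\cS(\pi)=(\{\pi^{-1}(1)\},\dots,\{\pi^{-1}(d+1)\})$.

\begin{defn}[{\cite{kapranov}, in the form of \cite[Definition 5.1]{CL}}]
A \emph{partition labeled tree} is a pair $K=(\cS,T)$. Here $T$ is a plane rooted tree in which every internal node has at least two children, and $\cS$ is an ordered partition of $[d+1]$ whose blocks label the leaves from left to right. There are two moves on the set $\sP_d$ of these pairs.
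\begin{enumerate}[label=(\roman*)]
\item A \emph{contraction} contracts an edge between two internal nodes.
\item A \emph{merge} takes an internal node whose children are all leaves, deletes the children, and labels the node by the union of their blocks.
\end{enumerate}
We write $K\le K'$ if a sequence of moves leads from $K$ to $K'$. Each move lowers the number of internal nodes by one, so this is a partial order. The \emph{Kapranov poset} $\KP_d$ is $\sP_d$ with a minimum $\hat0$ adjoined.
\end{defn}

Let $\sT_{d,d}$ be the set of complete binary trees with $d+1$ leaves. For $\pi\in\fS_{d+1}$ and $T\in\sT_{d,d}$, we abbreviate $(\cS(\pi),T)$ to $(\pi,T)$ and call it a \emph{binary element}.

\subsection{Describing the order by spans}

Given $K=(\cS,T)$, write the blocks of $\cS$ in a row, so that their elements fill positions $1,\dots,d+1$. The \emph{span} of a node is the interval of positions filled by the blocks in its subtree. Distinct nodes have distinct spans, and ancestry is containment of spans. Hence $K$ is determined by $\cS$ and its set of spans. For a gap $i$, define
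\[
K[i]:=\text{the smallest span of $K$ containing both $i$ and $i+1$}.
\]
This is the span of the leaf that contains gap $i$, or else of the node that has gap $i$ between two consecutive children. For a binary element $(\pi,T)$ we write simply $T[i]$.

\begin{ex}\label{ex:tree}
Let $d=5$ and $K=((24\cdot6)\cdot3\cdot(1\cdot5))$, where each pair of parentheses is an internal node and $24$ is the block $\{2,4\}$. Then
\[
K[1]=[1,2],\qquad K[2]=[1,3],\qquad K[3]=K[4]=[1,6],\qquad K[5]=[5,6].
\]
\end{ex}

\begin{lem}\label{lem:order}
Every element of $\sP_d$ lies above a binary element. Moreover, for $K=(\cS,T)$ and $K'=(\cS',T')$ in $\sP_d$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K\le K'$;
\item $\cS\refines\cS'$, and $K[i]\subseteq K'[i]$ for every gap $i$;
\item every binary element below $K$ is below $K'$.
\end{enumerate}
\end{lem}

\begin{proof}
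(a)$\Rightarrow$(b). A move keeps or coarsens the partition, and it deletes spans without creating any.

(b)$\Rightarrow$(a). We first show that every span $R'$ of $K'$ is a span of $K$. If $|R'|=1$, this follows from $\cS\refines\cS'$. Otherwise let $R$ be the smallest span of $K$ containing $R'$. Either $R$ belongs to a leaf, or $R'$ meets the spans of two consecutive children of the node with span $R$. In both cases $R=K[i]$ for some gap $i$ of $R'$. Then $R'\subseteq K[i]\subseteq K'[i]\subseteq R'$, so $R'=R$.

Now, for each leaf of $K'$, take the node of $K$ with the same span and collapse its subtree by merges, from the bottom up. The resulting tree has partition $\cS'$ and still has all the spans of $K'$. Any other span belongs to an internal node different from the root, and we delete it by contracting the edge above that node. We arrive at $K'$.

(a)$\Rightarrow$(c) holds by transitivity.

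(c)$\Rightarrow$(b). Fix a gap $i$ and any $\pi$ with $\cS(\pi)\refines\cS$. By undoing moves, we build a binary element $(\pi,B)\le K$ with $B[i]=K[i]$; this also proves the first assertion of the lemma. First replace each leaf with a non-singleton block by a node with singleton children, ordered as in $\cS(\pi)$. Gap $i$ now lies between two children of the node with span $K[i]$. On each side of this gap, if that node has at least two children, group them under a new node. Finally, while some node has three or more children, group two adjacent ones under a new node. The result is the required $(\pi,B)$.

By (c) we have $(\pi,B)\le K'$. The implication (a)$\Rightarrow$(b) then gives $K[i]=B[i]\subseteq K'[i]$ and $\cS(\pi)\refines\cS'$. Two elements of one block of $\cS$ can be listed in either order by a suitable $\pi$, so they share a block of $\cS'$. As $\cS(\pi)$ refines both partitions, we conclude that $\cS\refines\cS'$.
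\end{proof}

\subsection{From vectors to trees}

For $w\in\R^{d+1}$, let $\cS(w)$ be the partition of $[d+1]$ into the level sets of $j\mapsto w_j$, ordered by increasing value. Thus $\pi$ sorts $w$ if and only if $\cS(\pi)\refines\cS(w)$.

\begin{defn}
We build $K(w)\in\sP_d$ from the root down, starting with the span $[1,d+1]$. If a span has no gap of positive width, its node is a leaf. Otherwise we cut the span at \emph{all} of its widest gaps, and the pieces are the spans of the children. In the end exactly the gaps of positive width have been cut, and we label the leaves by the blocks of $\cS(w)$.
\end{defn}

\begin{ex}
For $w=(7,0,4,0,9,1)$ we have $u=(0,0,1,4,7,9)$, $g=(0,1,3,3,2)$ and $\cS(w)=(24,6,3,1,5)$. We cut at gaps $3$ and $4$, then at gap $2$ in the left piece and gap $5$ in the right piece. So $K(w)$ is the tree of Example \ref{ex:tree}.
\end{ex}

\begin{lem}\label{lem:cut}
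The map $w\mapsto K(w)$ has the following properties.
\begin{enumerate}
\item A gap $i$ of an interval $R$ is a widest gap of $R$ if and only if $R\subseteq K(w)[i]$.
\item Every $K\in\sP_d$ equals $K(w)$ for some $w$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Gap $i$ is a widest gap of $K(w)[i]$, because either it is cut there or all gaps there have width zero. If $R\not\subseteq K(w)[i]$, then $R$ has a gap that borders $K(w)[i]$. That gap was cut at a proper ancestor, where gap $i$ was present and was not cut. Hence it is strictly wider than gap $i$.

(2) Let $K=(\cS,T)$. Put $g_i=0$ if gap $i$ lies in the span of a leaf, and $g_i=|K[i]|$ otherwise. Choose $w$ with $\cS(w)=\cS$ and with these widths. In the span of an internal node of $K$, the widest gaps are exactly those between its children. So the cutting procedure returns $K$.
\end{proof}

\section{Realization of the permuto-associahedron}\label{sec:realization}

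\subsection{Vertices of the nested permuto-associahedron}

We recall the construction of \cite[Section 6.1]{CL}. Let $\alpha\in\R^{d+1}$ and $\beta\in\R^d$ be strictly increasing, and put $s_m=\beta_1+\dots+\beta_m$, with $s_0=0$. In a tree $T\in\sT_{d,d}$, we number the leaves by their positions, and each internal node by the gap between its two children. If the left and right subtrees of node $i$ have $p$ and $q$ leaves, set
\[
\beta_{T,i}:=s_{p+q-1}-s_{p-1}-s_{q-1}.
\]
Let $\beta_T=(\beta_{T,1},\dots,\beta_{T,d})$ and $v_{\pi,T}=v^\alpha(\pi,\beta_T)$, as in \eqref{eq:point}.

\begin{defn}
The pair $(\alpha,\beta)$ is \emph{$\sT$-appropriate} if $\beta_T$ is $\alpha$-admissible for every $T\in\sT_{d,d}$. The \emph{nested permuto-associahedron} of such a pair is
\[
\PA(\alpha,\beta):=\conv\{v_{\pi,T}:\pi\in\fS_{d+1},\ T\in\sT_{d,d}\}.
\]
\end{defn}

\begin{thm}[{Castillo and Liu \cite[Theorem 6.4]{CL}}]\label{thm:main}
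For every $\sT$-appropriate pair $(\alpha,\beta)$ of strictly increasing sequences, $\PA(\alpha,\beta)$ is a $d$-dimensional polytope with face poset isomorphic to $\KP_d$. It is also a generalized nested permutohedron.
\end{thm}

For the rest of this section we fix such a pair and write $P=\PA(\alpha,\beta)$.

\subsection{Faces of nested permuto-associahedra}

Put $\beta_0=0$ and $\delta_k=\beta_k-\beta_{k-1}$ for $k\in[d]$. Then $\delta_k>0$ for $k\ge2$, while $\delta_1$ may have any sign. For leaves $a<b$ of $T\in\sT_{d,d}$, let $a\wedge b$ be the number of their closest common ancestor. It is a gap of $[a,b]$.

\begin{lem}\label{lem:pairs}
For every $T\in\sT_{d,d}$ we have $\beta_T=\sum_{1\le a<b\le d+1}\delta_{b-a}\,e_{a\wedge b}$.
\end{lem}

\begin{proof}
Let the subtrees of node $i$ have $p$ and $q$ leaves. The pairs with $a\wedge b=i$ are $(a,b)=(i-j,i+k)$ with $0\le j<p$ and $1\le k\le q$. Their total weight is
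\[
\sum_{j=0}^{p-1}\sum_{k=1}^{q}\delta_{j+k}=\sum_{j=0}^{p-1}(\beta_{j+q}-\beta_j)=s_{p+q-1}-s_{q-1}-s_{p-1}.\qedhere
\]
\end{proof}

We can now find the maximizers of every linear functional.

\begin{prop}\label{prop:key}
For every $w\in\R^{d+1}$, the maximum of $\langle w,\cdot\rangle$ on $P$ is
\begin{equation}\label{eq:support}
h(w):=\langle\alpha,u\rangle+\sum_{1\le a<b\le d+1}\delta_{b-a}\max(g_a,\dots,g_{b-1}).
\end{equation}
Moreover, $v_{\pi,T}\in P^w$ if and only if $(\pi,T)\le K(w)$.
\end{prop}

\begin{proof}
Lemmas \ref{lem:sort} and \ref{lem:pairs} give
\[
\langle w,v_{\pi,T}\rangle\ \le\ \langle\alpha,u\rangle+\sum_{a<b}\delta_{b-a}\,g_{a\wedge b}\ \le\ h(w).
\]
The second inequality holds term by term: the terms with $b=a+1$ agree, and all the others have $\delta_{b-a}>0$.

The first inequality is tight if and only if $\cS(\pi)\refines\cS(w)$. The second is tight if and only if $a\wedge b$ is a widest gap of $[a,b]$ for all $a<b$. Among the intervals $[a,b]$ with $a\wedge b=i$ is $T[i]$, and it contains all the others. So the second inequality is tight if and only if each $i$ is a widest gap of $T[i]$. By Lemma \ref{lem:cut}(1), this means that $T[i]\subseteq K(w)[i]$ for all $i$.

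By Lemma \ref{lem:order}, both inequalities are tight exactly when $(\pi,T)\le K(w)$. The same lemma shows that such a binary element exists, so $h(w)$ is the maximum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Face poset.} Proposition \ref{prop:key} and Lemma \ref{lem:order} show that, for all $w$ and $w'$,
\begin{align*}
P^w\subseteq P^{w'}&\iff\text{every binary element below $K(w)$ is below $K(w')$}\\
&\iff K(w)\le K(w').
\end{align*}
Hence $P^w\mapsto K(w)$ is a well-defined order embedding of the nonempty faces of $P$ into $\sP_d$. It is onto by Lemma \ref{lem:cut}(2). Sending the empty face to $\hat0$ completes the isomorphism.

\emph{Dimension.} The coordinate sum is constant on $P$. Conversely, if $\langle w,\cdot\rangle$ is constant on $P$, then every permutation sorts $w$ by Lemma \ref{lem:sort}, so all coordinates of $w$ are equal. Thus $\dim P=d$.

\emph{Deformation.} Take $M>0$ such that $(M\alpha,\beta)$ is appropriate, and let $Q=\Perm(M\alpha,\beta)$. Apply Lemma \ref{lem:sort}, and then apply the rearrangement inequality to $\langle\beta_\tau,g\rangle=\sum_i\beta_ig_{\tau^{-1}(i)}$. We find that $v^{M\alpha}(\pi,\beta_\tau)\in Q^w$ if and only if $\pi$ sorts $w$ and $\tau$ sorts $g$. So $Q^w$ determines the relative order of the coordinates of $w$ and that of the widths $g_i$, ties included. These data determine $K(w)$, and therefore $P^w$. Consequently each normal cone of $P$ is a union of sets $\{w:Q^w=G\}$, with $G$ a face of $Q$. Being closed, it is also the union of their closures $\ncone(G,Q)$.
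\end{proof}

\subsection{Normal fan and inequality description}

The remaining descriptions of $P$ in \cite[Section 6]{CL} follow from the same computation. For an ordered partition $\cS=(S_1,\dots,S_k)$, put $t_i=|S_1|+\dots+|S_i|$, with $t_0=0$, and let $e_\cS$ be the vector that equals $i$ on $S_i$.

\begin{cor}\label{cor:ineq}
\leavevmode
\begin{enumerate}
\item The points $v_{\pi,T}$ are distinct, and they are the vertices of $P$.
\item The normal cone of the face indexed by $K=(\cS,T)$ consists of those $w$ for which $\cS\refines\cS(w)$ and each gap $i$ is a widest gap of $K[i]$.
\item Within the hyperplane $\sum_ix_i=\sum_i\alpha_i$, the facet inequalities of $P$ are
\[
\langle e_\cS,x\rangle\le\sum_{i=1}^k i\sum_{j=t_{i-1}+1}^{t_i}\alpha_j+s_d-\sum_{i=1}^ks_{|S_i|-1},
\]
one for each ordered partition $\cS$ with $k\ge2$ blocks.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The binary elements all have $d$ internal nodes, so they are pairwise incomparable. By Proposition \ref{prop:key}, the face indexed by $(\pi,T)$ is therefore $\{v_{\pi,T}\}$.

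(2) The cone is $\{w:K\le K(w)\}$. Apply Lemmas \ref{lem:order} and \ref{lem:cut}(1).

(3) The maximum of $\sP_d$ is the single leaf. It covers exactly the trees with one internal node, which are the trees $K(e_\cS)$ with $k\ge2$. It remains to evaluate $h(e_\cS)$. The maximum in \eqref{eq:support} is $0$ if the positions $a$ and $b$ are filled by the same block, and $1$ otherwise. The sum of $\delta_{b-a}$ over the pairs $a<b$ in an interval of $m$ positions is $s_{m-1}$. The formula follows.
\end{proof}

\begin{rem}
The arXiv version of \cite[Theorem 6.7]{CL} has $s_{|S_i|}$ where Corollary \ref{cor:ineq}(3) has $s_{|S_i|-1}$. The latter is the correct index. For instance, when $d=1$ and $\cS=(\{1\},\{2\})$, the facet is the point $(\alpha_1-\beta_1,\alpha_2+\beta_1)$, on which $e_\cS$ takes the value $\alpha_1+2\alpha_2+\beta_1$. This slip does not affect the main theorem of \cite{CL}.
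\end{rem}

\section{Comparison to previous work}\label{sec:comparison}

\subsection{Comparison to Castillo and Liu}

The polytope and the theorem are theirs, and so is the use of the rearrangement inequality to pass from $w$ to its gaps. They apply it to functionals in the interior of a maximal cone. This locates the vertices, and the other faces then come from a separate study of the cones. Treating all functionals together removes three parts of their argument.
\begin{enumerate}[leftmargin=*]
\item \emph{The realization of the associahedron} \cite[Sections 3 and 4]{CL}. It relies on the theory of preorder cones \cite{PRW}, on the map from permutations to binary trees \cite{LR}, and on an ascent along flips. Here Lemma \ref{lem:pairs} lets us maximize term by term.
\item \emph{The face structure of the cones} \cite[Sections 5.3 and 5.4]{CL}. The cones are in general not simplicial. One has to compute their dimensions, identify their facets with Kapranov's moves, and show that they are distinct. Here the order is handled by Lemmas \ref{lem:order} and \ref{lem:cut}, which involve no polyhedral geometry.
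\item \emph{The conic dissection} \cite[Section 5.5]{CL}. It is deduced from the nested braid fan of \cite{def-cone} and matched with the vertices through \cite[Lemma 2.4]{CL}. Here no covering or disjointness has to be checked, since $K(w)$ is defined for every $w$.
\end{enumerate}

In later work \cite{sym}, Castillo and Liu describe the symmetrization of a polytope under a reflection group through the way its normal fan subdivides the fundamental chamber. To obtain Theorem \ref{thm:main} from that theory, one must still determine this subdivision and identify the resulting poset with Kapranov's. Backman and Castillo \cite{BC} construct bases for the deformations of nested permutohedra, and discuss permuto-associahedra in that setting.

\subsection{Comparison to Reiner--Ziegler and Gaiffi}

Reiner and Ziegler \cite{RZ} build on the secondary polytope construction of the associahedron. Their polytope is inscribed in a sphere and has analogues in types $B$ and $D$. Its normal fan differs from that of $\PA(\alpha,\beta)$ \cite[Section 7.1]{CL}, so their result answers Kapranov's question but does not give Theorem \ref{thm:main}.

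Gaiffi \cite{gaiffi} works with arbitrary root systems and invariant building sets. He starts from half-spaces whose parameters satisfy a growth condition, uses that condition to decide which intersections of hyperplanes are vertices, and then describes the face poset. His permuto-associahedron has the same normal fan as $\PA(\alpha,\beta)$ \cite[Section 7.2]{CL}.

Both papers describe their polytopes by vertices as well as by inequalities. The proof of Theorem \ref{thm:main} uses the defining points alone, and the inequalities come afterwards as values of \eqref{eq:support}. On the other hand, it treats only type $A$.

\subsection{Comparison to other encodings of bracketings}

Recording a bracketing by a list of intervals, so that an order can be checked entry by entry, goes back to the work of Huang and Tamari on the Tamari lattice \cite{HT}. The smallest bracket containing a given edge of a graph is used to define the cones of the bracket associahedral and cosmohedral fans in \cite[Section 2]{cosmo}. Our intervals $K[i]$ are the same device for a path. What adapts it to Kapranov's poset is that the blocks are counted as brackets too. Contractions and merges then both act by deleting spans, and the order takes the form of Lemma \ref{lem:order}(b), which is exactly the equality condition in Proposition \ref{prop:key}.

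\end{document}
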